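\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Shadow}{Shadow}
\DeclareMathOperator{\Shade}{Shade}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[First-passage competition and shadows]{First-passage competition with
different speeds: a short proof that the weak species cannot survive a large
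shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species compete for the sites of $\Zd$, the passage times of the strong
one being stochastically smaller than those of the weak one. Garet and Marchand
proved that the weak species is very unlikely to survive if, at time $t$, the
strong one covers a patch of the frontier of radius $t^{1/2+\alpha}$. We give a
short proof of their theorem, in every dimension and with the same probability
bound. Instead of building a surface that encloses the weak species, we follow
the strong one along a single ray and use the connectedness of the sphere of
directions. We also recover their theorem on the fluctuations of the infected
set and, in the plane, the impossibility for both species to have positive
density.
\end{abstract}

\maketitle

\section{Introduction}

Two infections start from two sites of $\Zd$ and spread along the edges, each
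with its own random passage times. A site belongs forever to the infection that
gets there first. Can both of them conquer infinitely many sites?
H\"aggstr\"om and Pemantle~\cite{HP1,HP2}, who introduced the model with
exponential passage times, conjectured that this happens with positive
probability exactly when the two speeds are equal.

For equal speeds, coexistence was established in the plane in~\cite{HP1}, and
in general by Garet and Marchand~\cite{GM-coex} and by Hoffman~\cite{Hoffman}.
For distinct speeds, it was excluded in~\cite{HP2} outside a countable set of
speed ratios, and by Ahlberg, Deijfen and Hoffman~\cite{ADH} in the half-plane.
A recent preprint of Amir, Elboim and Kozma~\cite{AEK} settles the case of
exponential times on $\Z^2$, using a recently announced proof that the limit
shape is then strictly convex; it leaves open other laws and higher dimensions.
For general laws and in any dimension, Garet and Marchand~\cite{GM} showed that
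if the weak species survives, then the strong one holds no large patch of the
frontier. From this they deduced that, in the plane, one of the two species has
density zero.

The purpose of this paper is to give a short proof of the main theorem
of~\cite{GM}. The principle that a strong species with a sufficient head start
kills the weak one comes from~\cite{HP2}; it has been refined by
Blair-Stahn~\cite{BS} and by Sidoravicius and Stauffer~\cite{SS}.
In~\cite{GM}, where the head start is much smaller than the infected set, the
strong species is led through a sequence of shells of growing aperture until it
encloses its opponent. This takes a large deviation estimate inside cylinders,
an initialization lemma, a shell-to-shell lemma, a delicate control of the
apertures, and a discretization of the set of directions. None of these is
needed here.

We first fix the notation and describe the model.

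\subsection*{General notations}
Throughout, $d\ge2$. A \emph{site} is a point of $\Zd$, and paths follow
nearest-neighbor edges. For $A\subset\Zd$, the set $\partial A$ consists of the
sites of $A$ with a neighbor outside $A$. We write $\|\cdot\|_1$ and
$\|\cdot\|_2$ for the usual norms, and $p_c$, $\overrightarrow{p_c}$ for the
thresholds of ordinary and oriented bond percolation on $\Zd$. For $x\in\Rd$,
let $[x]$ be the site obtained by rounding down the coordinates of $x$. Passage
times and infection times are extended to $\Rd$ by replacing $x$ with $[x]$.

\subsection*{Assumptions on passage times}
The weak species has passage time law $\nu_1$ and the strong one has law
$\nu_2$. These are probability measures on $[0,+\infty)$ such that, for
$i=1,2$:
\begin{itemize}
\item[(H1)] $\nu_1$ stochastically dominates $\nu_2$, and $\nu_1\ne\nu_2$;
\item[(H2)] $\nu_i(\{0\})<p_c$ and
$\nu_i(\{\inf\supp\nu_i\})<\overrightarrow{p_c}$;
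\item[(H3)] $\int e^{as}\,d\nu_i(s)<+\infty$ for some $a>0$.
\end{itemize}
One more assumption is made in~\cite{GM}, to prevent the two species from
reaching a site simultaneously. We do not use it: ties may be broken by any
rule.

\subsection*{Construction of the competition model}
As in~\cite{GM}, the edges carry independent and identically distributed pairs
$(\omega^1_e,\omega^2_e)$, where $\omega^i_e$ has law $\nu_i$ and
$\omega^2_e\le\omega^1_e$. For a path $\gamma$, let
$\omega^i(\gamma)=\sum_{e\in\gamma}\omega^i_e$, and let $T_i(x,y)$ be the
infimum of $\omega^i(\gamma)$ over the paths from $x$ to $y$. It is classical
that $T_i$-balls are almost surely finite and that
$\mu_i(x)=\lim_n\E T_i(0,nx)/n$ is a norm on $\Rd$. We measure distances with
the norm of the weak species:
$$\|x\|=\mu_1(x),\qquad \Ball(x,r)=\{y\in\Rd:\|y-x\|\le r\},\qquad
\Ball(r)=\Ball(0,r),$$
and $\Sph=\{u\in\Rd:\|u\|=1\}$.

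Fix two distinct sites $s_1,s_2$. Species $i$ takes $s_i$ at time $0$. Having
taken a site $x$ at time $\tau(x)$, it attacks each neighbor $y$ at time
$\tau(x)+\omega^i_{\{x,y\}}$, and takes $y$ if $y$ is still vacant. In this way
each site $x$ receives an infection time $\tau(x)$ and a \emph{type}, $1$ or
$2$. Let $\eta(t)=\{x\in\Zd:\tau(x)\le t\}$, let $\eta^i(t)$ be the set of its
sites of type $i$, and let $\eta^i(\infty)$ be the set of all sites of type
$i$. The survival of the weak species is the event
$\G^1=\{\eta^1(\infty)\text{ is infinite}\}$.

\subsection*{Statement of results}
For $u\in\Sph$, let $\Cyl_+(u,R)$ be the set of sites $y$ with
$\langle y,u\rangle\ge0$ whose Euclidean distance to the line $\R u$ is at most
$R$. Following~\cite{GM}, we say that $\Shadow(u,t,R)$ occurs if every path
that goes from $\eta^1(t)$ to infinity within $\Cyl_+(u,R)$ visits
$\partial\eta(t)\cap\eta^2(t)$, and we put
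$$\Shade(t,R)=\bigcup_{u\in\Sph}\Shadow(u,t,R).$$

The four statements below are due to Garet and Marchand. The first is their
main theorem (Theorem~1.2 in the arXiv version of~\cite{GM}). They state it for
the single time $r=t$; our proof handles all later times at once.

\begin{theorem}\label{th:main}
For every $M>0$ and $\alpha\in(0,1/2)$, one can find $A,B>0$ such that
$$\forall t\ge0\qquad
\P\Big(\G^1\cap\bigcup_{r\ge t}\Shade(r,Mr^{1/2+\alpha})\Big)
\le A\exp(-Bt^\alpha).$$
\end{theorem}

\begin{coro}\label{cor:radius}
Let $R_t=\sup\{R:\Shade(t,R)\text{ occurs}\}$, with $\sup\varnothing=0$. For
every $\beta>0$, almost surely on $\G^1$, we have $R_t=o(t^{1/2+\beta})$ as
$t\to+\infty$.
\end{coro}

In the plane, the whole territory of the strong species can be controlled.

\begin{theorem}\label{th:density}
Let $d=2$ and $\beta>0$.
\begin{enumerate}
\item Almost surely on $\G^1$, the set $\eta^2(\infty)\cap\Ball(t)$ has
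$O(t^{3/2+\beta})$ elements.
\item Almost surely on $\G^1$,
$\diam\big((\eta^2(\infty)+[-\frac12,\frac12]^2)\cap t\Sph\big)
=o(t^{1/2+\beta})$.
\item Almost surely, one species has density $1$ and the other has density $0$.
\end{enumerate}
\end{theorem}

The implicit constant in the first item is random, as is the one that the proof
in~\cite{GM} provides. The last statement holds in any dimension.

\begin{theorem}\label{th:fluct}
For every $M>0$ and $\alpha\in(0,1/2)$, one can find $A,B>0$ such that, for all
$t\ge0$,
$$\P\Big(\G^1\setminus\big\{\Ball(t-Mt^{1/2+\alpha})\cap\Zd\subset\eta(t)
\subset\Ball(t+Mt^{1/2+\alpha})\big\}\Big)\le A\exp(-Bt^\alpha).$$
\end{theorem}

Our proofs study the \emph{lead} $L(x)=\|x\|-\tau(x)$ of the infection over the
schedule of the weak species. A site of type $1$ has almost no lead. Hence a
point with a large lead is surrounded by sites of type $2$, and the lead goes
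on increasing, at a definite rate $\delta$, along the ray through this point.
The function $u\mapsto\liminf_r L(ru)/r$ therefore takes no value in
$(0,\delta)$. But it is continuous on the connected set $\Sph$, and it vanishes
somewhere if the weak species survives. It must then vanish everywhere, so no
point has a large lead. It remains to observe that a shadow would create such a
point.

From first-passage percolation we borrow the theorems of Kesten, of Alexander,
and of van den Berg and Kesten, all three of which are also used in~\cite{GM}.
The idea that a shadow shelters the strong species long enough for it to get
ahead is taken from~\cite{GM}. Working on one event where all passage times are
close to the norm, and letting the strong species escape along a radial ray,
are also features of~\cite{AEK}. The main simplification is the connectedness
argument, which we have not met in this context.

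\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the only probability estimate of the paper;
what follows it is deterministic. Theorem~\ref{th:main} and its corollary are
proved in Section~\ref{sec:core}, where Theorem~\ref{th:fluct} is obtained on
the way. Section~\ref{sec:plane} deals with the plane.

\section{Preliminary results}\label{sec:prelim}

\subsection{First-passage percolation results}

\begin{prop}[Kesten~\cite{Kesten}, Alexander~\cite{Alexander}]\label{prop:KA}
There are $C,c>0$ such that, for $i=1,2$, $x\in\Zd\setminus\{0\}$ and
$\lambda\ge0$,
\begin{gather*}
\P\big(|T_i(0,x)-\E T_i(0,x)|\ge\lambda\|x\|_1^{1/2}\big)\le Ce^{-c\lambda},\\
|\E T_i(0,x)-\mu_i(x)|\le C\|x\|_1^{1/2}\log(1+\|x\|_1).
\end{gather*}
\end{prop}

These are \cite[(2.49)]{Kesten} and \cite[Theorem~3.2]{Alexander}. Kesten
assumes $\lambda=O(\|x\|_1)$; larger values are covered by Chernoff's bound
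along one fixed path. See also~\cite{DHS} for a statement without this
restriction.

\begin{prop}[van den Berg--Kesten~\cite{BK}]\label{prop:BK}
There is $\delta\in(0,1/4]$ such that
$$\forall x\in\Rd\qquad 2\delta\|x\|\le\mu_2(x)\le(1-2\delta)\|x\|.$$
\end{prop}

The lower bound is the equivalence of norms. The upper bound is the form
of~\cite{BK} that is quoted in~\cite{GM}. As~\cite{BK} is written for a
coordinate direction, let us indicate a source for the uniformity. The main
theorem of~\cite{Jacquet}, applied to a pattern made of one edge, says that if
$\nu_1(I)>0$, then for some $a>0$, with probability tending to $1$ as
$\|x\|_1\to\infty$, every $\omega^1$-geodesic from $0$ to $x$ has at least
$a\|x\|_1$ edges with $\omega^1_e\in I$. By (H1), we may choose $I$ and $b>0$
so that $\E[\omega^1_e-\omega^2_e\mid\omega^1_e]\ge b$ when $\omega^1_e\in I$.
Bounding $T_2(0,x)$ by the $\omega^2$-time of such a geodesic and taking
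expectations gives $\mu_1-\mu_2\ge ab\|\cdot\|_1$.

Given $\alpha\in(0,1/2)$ and $\epsilon>0$, we set
$h(r)=\epsilon r^{1/2+\alpha}$ and define
$$E_t=\big\{\forall r\ge t\quad\forall x,y\in\Ball(2r)\quad
\forall i\in\{1,2\}\quad |T_i(x,y)-\mu_i(y-x)|\le h(r)\big\}.$$

\begin{lemma}\label{lem:good}
There are $A,B>0$ such that $\P(E_t^c)\le A\exp(-Bt^\alpha)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For an integer $n$, let $F_n$ be the event that
$|T_i(x,y)-\mu_i(y-x)|\le h(n)/2$ for $i=1,2$ and all sites $x,y\in\Ball(3n)$.
There are $O(n^{2d})$ such pairs, and they satisfy $\|y-x\|_1=O(n)$.
Proposition~\ref{prop:KA}, with $\lambda$ a small multiple of $n^\alpha$, gives
$\P(F_n^c)\le C'n^{2d}\exp(-c'n^\alpha)$. Rounding $x$ and $y$ changes
$\mu_i(y-x)$ by a bounded amount, so, taking $n=\lfloor r\rfloor$, we see that
$E_t\supset\bigcap_{n\ge\lfloor t\rfloor}F_n$ for large $t$. Sum over $n$, and
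increase $A$ to cover the remaining values of $t$.
\end{proof}

\subsection{Comparisons with first-passage percolation}

Tracing back the successful attacks from a site $z$ of type $i$, we get a path
from $s_i$ to $z$, the \emph{infection path} of $z$. All its sites have type
$i$, and $\tau$ increases by $\omega^i_e$ across each of its edges $e$.

\begin{lemma}\label{lem:comp}
For all sites $x,y,z,w$, we have
\begin{align}
|\tau(y)-\tau(x)|&\le T_1(x,y),\label{eq:lip}\\
\tau(y)-\tau(x)&\le\omega^2(\gamma)
&&\text{if $\gamma$ is a path from $x$ to $y$ in $\eta^2(\infty)$},
\label{eq:fast}\\
T_1(s_1,z)&\le\tau(z)&&\text{if $z$ has type $1$},\label{eq:slow}\\
T_2(w,z)&\le\tau(z)-\tau(w)
&&\text{if $w$ is on the infection path of $z$}.\label{eq:back}
\end{align}
\end{lemma}

\begin{proof}
If $x$ has type $i$ and $e=\{x,y\}$ is an edge, then
$\tau(y)\le\tau(x)+\omega^i_e\le\tau(x)+\omega^1_e$. Summing along paths gives
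\eqref{eq:lip} and \eqref{eq:fast}. For \eqref{eq:slow} and \eqref{eq:back},
bound the passage time by that of the infection path, and recall that
$\omega^2\le\omega^1$.
\end{proof}

\section{The weak species cannot survive a large shadow}\label{sec:core}

Put $K=5/\delta^2$. In this section we work on the event $E_t$, where $t$
exceeds a deterministic threshold that depends only on
$d,\nu_1,\nu_2,s_1,s_2,\alpha,\epsilon$. Since $h(r)\to+\infty$ and
$h'(r)\to0$, we may thus assume, for all $r\ge t$, that $h(r)$ and $r/h(r)$ are
larger than any prescribed constant, and that
\begin{equation}\label{eq:h}
\forall s\ge0\qquad Kh(r+s)\le Kh(r)+\delta s.
\end{equation}
Note also that $h(2r)\le2h(r)$. When $r$ is fixed, we write $h$ for $h(r)$. For
$x\in\Rd$ and $u\in\Sph$, define
$$L(x)=\|x\|-\tau(x)\qquad\text{and}\qquad
f(u)=\liminf_{s\to+\infty}\frac{L(su)}{s}.$$

The first lemma translates $E_t$ into the estimates that we shall use.

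\begin{lemma}\label{lem:basic}
Let $r\ge t$ and $x,y\in\Ball(2r)$. Then
\begin{itemize}
\item[(a)] $L(x)\ge-2h$, and $L(x)\le2h$ if $x$ is a site of type $1$;
\item[(b)] $|L(x)-L(y)|\le2\|x-y\|+h$;
\item[(c)] $\delta\|z-x\|\le T_2(x,z)+h$ for every $z\in\Rd$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\|s_1\|\le h$, the time $T_1(s_1,x)$ is within $2h$ of $\|x\|$, so (a)
follows from \eqref{eq:lip} and \eqref{eq:slow}. Point (b) follows from
\eqref{eq:lip} and $T_1(x,y)\le\|x-y\|+h$. For (c), use $E_t$ at scale
$r+\|z-x\|$, then \eqref{eq:h}:
\[2\delta\|z-x\|\le\mu_2(z-x)\le T_2(x,z)+h+\delta\|z-x\|.\qedhere\]
\end{proof}

Next, the strong species gains time whenever it moves outwards unhindered.

\begin{lemma}\label{lem:step}
Let $u\in\Sph$, $r\ge t$ and $h/\delta<\ell\le r$. There is a path
$\gamma=\gamma(u,r,\ell)$ from $[ru]$ to $[(r+\ell)u]$ such that
$$\omega^2(\gamma)\le(1-\delta)\ell\qquad\text{and}\qquad
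\gamma\subset\Ball(ru,\ell/\delta).$$
If all its sites have type $2$, then $L((r+\ell)u)\ge L(ru)+\delta\ell$.
\end{lemma}

\begin{proof}
We have $T_2(ru,(r+\ell)u)\le(1-2\delta)\ell+h<(1-\delta)\ell$, which provides
$\gamma$. By Lemma~\ref{lem:basic}(c), each site $z$ of $\gamma$ satisfies
$\delta\|z-ru\|\le(1-\delta)\ell+h\le\ell$. The last assertion follows from
\eqref{eq:fast}.
\end{proof}

Once the lead is large enough, this step can be repeated forever.

\begin{lemma}\label{lem:escape}
Let $u\in\Sph$. If $L(ru)\ge Kh(r)$ for some $r\ge t$, then $f(u)\ge\delta$.
\end{lemma}

\begin{proof}
Take $\ell=2h/\delta$. Each site $z$ of $\gamma(u,r,\ell)$ lies in
$\Ball(ru,2h/\delta^2)\subset\Ball(2r)$, so by Lemma~\ref{lem:basic}(b),
$$L(z)\ge Kh-4h/\delta^2-h=(\delta^{-2}-1)h>2h.$$
By Lemma~\ref{lem:basic}(a), $z$ has type $2$. Lemma~\ref{lem:step} and
\eqref{eq:h} now give
$$L((r+\ell)u)\ge L(ru)+\delta\ell\ge Kh(r+\ell),$$
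so the hypothesis holds again at $r+\ell$. By induction,
$L(r_nu)\ge\delta(r_n-r)$ along the sequence $r_0=r$,
$r_{n+1}=r_n+2h(r_n)/\delta$, which tends to infinity. Since
$r_{n+1}-r_n=o(r_n)$, Lemma~\ref{lem:basic}(b) extends this to
$L(su)\ge\delta s-o(s)$ for real $s\to+\infty$.
\end{proof}

We come to the argument that replaces the encirclement of the weak species.

\begin{prop}\label{prop:nolead}
On $\G^1\cap E_t$, we have $|L(x)|\le Kh(\|x\|)$ whenever $\|x\|\ge t$.
Moreover,
\begin{equation}\label{eq:shape}
\forall r\ge t\qquad
\Ball(r-2h(r))\cap\Zd\subset\eta(r)\subset\Ball(r+2Kh(r)).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(a) and (b), we have $0\le f\le1$ and
$|f(u)-f(v)|\le2\|u-v\|$. If $f(u)>0$, then $L(ru)\ge Kh(r)$ for large $r$, so
$f(u)\ge\delta$ by Lemma~\ref{lem:escape}. Thus $f$ is continuous and takes no
value in $(0,\delta)$.

On $\G^1$, compactness gives sites $z_n$ of type $1$ such that
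$r_n=\|z_n\|\to+\infty$ and $z_n/r_n$ converges to some $v\in\Sph$. By
Lemma~\ref{lem:basic}(a) and (b),
$$L(r_nv)\le3h(r_n)+2\|r_nv-z_n\|=o(r_n),$$
so $f(v)=0$. Since $\Sph$ is connected, $f$ vanishes identically. By
Lemma~\ref{lem:escape} again, $L(ru)<Kh(r)$ for all $u\in\Sph$ and $r\ge t$.

The lower bound on $L$ and the first inclusion in \eqref{eq:shape} follow from
Lemma~\ref{lem:basic}(a). Finally, if $\|z\|=r+s$ with $s>2Kh(r)$, then
$\tau(z)\ge r+s-Kh(r+s)\ge r+(1-\delta)s-Kh(r)>r$ by \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fluct}]
Take $\epsilon=M/(2K)$ and combine \eqref{eq:shape} with Lemma~\ref{lem:good}.
Values of $t$ below the threshold are covered by increasing $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\rho$ be such that $\|\cdot\|_2\le\rho\|\cdot\|$, and take
$\epsilon=M\delta^3/(9K\rho)$. By Lemma~\ref{lem:good}, it is enough to reach a
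contradiction when $t$ is large, $\G^1\cap E_t$ occurs, and
$\Shadow(u,r,Mr^{1/2+\alpha})$ occurs for some $u\in\Sph$ and $r\ge t$. Set
$$\mathcal C=\Cyl_+(u,Mr^{1/2+\alpha}),\qquad \ell=3Kh/\delta,\qquad
\gamma=\gamma(u,r,\ell).$$
Since $3\rho\ell/\delta^2=Mr^{1/2+\alpha}=o(r)$, we have
\begin{equation}\label{eq:room}
\gamma\subset\Ball(ru,3\ell/\delta^2)\cap\Zd\subset\mathcal C.
\end{equation}
Let $U$ be the union of the infinite connected components of
$\mathcal C\setminus\eta(r)$. The shadow is used only through the following
fact:
\begin{equation}\label{eq:shadow}
\text{a site of $\mathcal C\cap\eta(r)$ with a neighbor in $U$ has type $2$.}
\end{equation}
Indeed, otherwise a path would go from $\eta^1(r)$ to infinity through $U$,
avoiding $\eta^2(r)$.

\step{Step 1. The end of $\gamma$ lies in $U$.}
From the endpoint $y=[(r+\ell)u]$ of $\gamma$, draw an infinite path that
follows the half-line $\{su:s\ge r+\ell\}$ at bounded distance. It stays in
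$\mathcal C$, and it avoids $\eta(r)$ by \eqref{eq:shape}, because
$\ell\ge12Kh$. Hence $y\in U$.

Let $x$ be the last site of $\gamma$ in $\eta(r)$, or $x=[ru]$ if there is
none. In both cases $\tau(x)\le r+2h$, by Lemma~\ref{lem:basic}(a). Let
$\gamma'$ be the final part of $\gamma$, from $x$ to $y$. By \eqref{eq:room},
all its sites are in $U$, except $x$ when $x\in\eta(r)$; in that case $x$ has
type $2$ by \eqref{eq:shadow}.

\step{Step 2. All the sites of $\gamma'$ have type $2$.}
Let $z\in\gamma'\cap U$. Lemma~\ref{lem:basic}(a) gives
$\tau(z)\le r+\ell/\delta+2h$. Follow the infection path of $z$ backwards until
it first enters $\eta(r)$, at a site $w_0$. Each site $w$ met before $w_0$ has
$\tau(w)>r$, so by Lemma~\ref{lem:basic}(c) and \eqref{eq:back},
$$\delta\|w-z\|\le\tau(z)-\tau(w)+h\le\ell/\delta+3h.$$
Therefore $\|w-ru\|\le\ell/\delta^2+(\ell+3h)/\delta\le2\ell/\delta^2$. By
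\eqref{eq:room}, these sites $w$ lie in $\mathcal C$, hence in $U$, and $w_0$,
which is adjacent to one of them, lies in $\mathcal C$ too. By
\eqref{eq:shadow}, $w_0$ has type $2$, and so does $z$.

\step{Step 3. The lead is too large.}
Applying \eqref{eq:fast} to $\gamma'$, we get
$\tau(y)\le r+2h+(1-\delta)\ell$. Hence
$$L((r+\ell)u)\ge\delta\ell-2h=(3K-2)h>2Kh\ge Kh(r+\ell),$$
which contradicts Proposition~\ref{prop:nolead}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
The event $\Shade(r,R)$ decreases with $R$. Take $M=1$ and
$0<\alpha<\min(\beta,1/2)$ in Theorem~\ref{th:main}, and let $t\to+\infty$:
almost surely on $\G^1$, we have $R_r\le r^{1/2+\alpha}$ for all large $r$.
\end{proof}

\section{Density of the strong species in the plane}\label{sec:plane}

Here $d=2$, and we keep the conventions of Section~\ref{sec:core}.
Theorem~\ref{th:density} rests on the following lemma, in which the implicit
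constants are deterministic and do not depend on $r$.

\begin{lemma}\label{lem:annulus}
On $\G^1\cap E_t$, for every $r\ge t$, the sites $z$ of type $2$ with
$r\le\|z\|\le r+h(r)$ form a set of diameter $O(h(r))$.
\end{lemma}

\begin{proof}
Draw the infection paths as polygonal lines; they start in the interior of
$\Ball(r)$. If $z$ is a site of type $i$ with $\|z\|\ge r$, let $p(z)$ be the
first point at which its infection path meets the closed curve $r\Sph$. We call
$p(z)$ an \emph{exit point of type $i$}.

\step{Step 1.} If $r\le\|z\|\le r+O(h)$, then $\|p(z)-z\|=O(h)$.

Let $w$ be the first site of the infection path with $\|w\|\ge r$. By
convexity, $p(z)$ is on the edge that leads to $w$. By
Proposition~\ref{prop:nolead}, both $\tau(w)$ and $\tau(z)$ equal $r+O(h)$. So
$\|w-z\|=O(h)$, by \eqref{eq:back} and Lemma~\ref{lem:basic}(c).

\step{Step 2.} Each point $ru$ of $r\Sph$ is within $O(h)$ of an exit point of
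type $1$.

Take $\ell=5Kh/\delta$ and $r'=r+\ell/\delta$, so that $r'+\ell\le2r$. By
Proposition~\ref{prop:nolead},
$$L((r'+\ell)u)-L(r'u)\le2Kh(2r)\le4Kh<\delta\ell.$$
By Lemma~\ref{lem:step}, the path $\gamma(u,r',\ell)$ contains a site $z$ of
type $1$. Since $z\in\Ball(r'u,\ell/\delta)$, we have $\|z\|\ge r$ and
$\|z-ru\|\le2\ell/\delta$, and Step~1 applies.

\step{Step 3.} Any two exit points $p\ne q$ of type $2$ satisfy
$\|p-q\|=O(h)$.

They are joined inside $\Ball(r)$, through $s_2$, by a curve drawn on edges
whose endpoints have type $2$. Suppose that each of the two arcs of
$r\Sph\setminus\{p,q\}$ contains an exit point of type $1$. These two points
are likewise joined inside $\Ball(r)$ by a curve drawn on edges whose endpoints
have type $1$. The two curves are disjoint, which the Jordan curve theorem
forbids. So one of the arcs contains no exit point of type $1$. By Step~2,
applied to its angular midpoint, this arc subtends an angle $O(h/r)$ at the
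origin. Hence $\|p-q\|=O(h)$.

Steps 1 and 3 together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:density}]
Take $\epsilon=1$ and $0<\alpha<\min(\beta,1/2)$. By Lemma~\ref{lem:good},
almost surely $E_t$ occurs for some $t$ above the threshold. Fix such a $t$ and
assume that $\G^1$ occurs.

Let $r_0=t$ and $r_{n+1}=r_n+h(r_n)$. By Lemma~\ref{lem:annulus}, there are
$O(h(r_n)^2)$ sites of type $2$ with norm in $[r_n,r_{n+1}]$. The first item
follows, since
$$\sum_{n:\,r_n\le s}h(r_n)^2\le h(s)\sum_{n:\,r_n\le s}(r_{n+1}-r_n)
\le h(s)(s+h(s))=O(s^{3/2+\alpha}).$$
The sites whose unit square meets $s\Sph$ have norm $s+O(1)$. For large $s$,
they all lie in one annulus as in Lemma~\ref{lem:annulus}, with $r=s-O(1)$,
which proves the second item. For the third, species $2$ has density $0$ on
$\G^1$ by the first item, species $1$ is finite outside $\G^1$, and every site
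has a type.
\end{proof}

\section{Concluding remarks}

The exponent $1/2$ enters only through Lemma~\ref{lem:good}. The deterministic
arguments apply to any increasing, concave and unbounded function $h\ge0$ with
$h(r)=o(r)$, and they show that on $\G^1\cap E_t$ the shadows at time $r\ge t$
have radius $O(h(r))$. Better bounds on the fluctuations of passage times would
therefore improve the theorems at once, as Garet and Marchand observed for
their own proof.

The method does not exclude coexistence itself, since it gives no information
on a strong species that survives in corridors narrower than $h(r)$. For
exponential times in the plane, such corridors are ruled out in~\cite{AEK} by a
finer approximation of the infected set and a perturbation of the passage
times.

\begin{thebibliography}{99}

\bibitem{ADH}
D.~Ahlberg, M.~Deijfen and C.~Hoffman.
The two-type Richardson model in the half-plane.
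\emph{Ann. Appl. Probab.} 30 (2020), 2261--2273.

\bibitem{Alexander}
K.~S. Alexander.
Approximation of subadditive functions and convergence rates in limiting-shape
results.
\emph{Ann. Probab.} 25 (1997), 30--55.

\bibitem{AEK}
G.~Amir, D.~Elboim and G.~Kozma.
No coexistence in the two-type Richardson model when one side is stronger than
the other.
Preprint, arXiv:2611.30382, 2026.

\bibitem{BK}
J.~van den Berg and H.~Kesten.
Inequalities for the time constant in first-passage percolation.
\emph{Ann. Appl. Probab.} 3 (1993), 56--80.

\bibitem{BS}
N.~D. Blair-Stahn.
\emph{A geometric perspective on first-passage competition}.
PhD thesis, University of Washington, 2012. arXiv:1212.6254.

\bibitem{DHS}
M.~Damron, J.~Hanson and P.~Sosoe.
Subdiffusive concentration in first-passage percolation.
\emph{Electron. J. Probab.} 19 (2014), no.~109, 1--27.

\bibitem{GM-coex}
O.~Garet and R.~Marchand.
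Coexistence in two-type first-passage percolation models.
\emph{Ann. Appl. Probab.} 15 (2005), 298--330.

\bibitem{GM}
O.~Garet and R.~Marchand.
First-passage competition with different speeds: positive density for both
species is impossible.
\emph{Electron. J. Probab.} 13 (2008), 2118--2159. arXiv:math/0608667.

\bibitem{HP1}
O.~H\"aggstr\"om and R.~Pemantle.
First passage percolation and a model for competing spatial growth.
\emph{J. Appl. Probab.} 35 (1998), 683--692.

\bibitem{HP2}
O.~H\"aggstr\"om and R.~Pemantle.
Absence of mutual unbounded growth for almost all parameter values in the
two-type Richardson model.
\emph{Stochastic Process. Appl.} 90 (2000), 207--222.

\bibitem{Hoffman}
C.~Hoffman.
Coexistence for Richardson type competing spatial growth models.
\emph{Ann. Appl. Probab.} 15 (2005), 739--747.

\bibitem{Jacquet}
A.~Jacquet.
Geodesics in first-passage percolation cross any pattern.
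\emph{Electron. J. Probab.} 28 (2023). arXiv:2204.02021.

\bibitem{Kesten}
H.~Kesten.
On the speed of convergence in first-passage percolation.
\emph{Ann. Appl. Probab.} 3 (1993), 296--338.

\bibitem{SS}
V.~Sidoravicius and A.~Stauffer.
Multi-particle diffusion limited aggregation.
\emph{Invent. Math.} 218 (2019), 491--571.

\end{thebibliography}

\end{document}
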